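\documentclass[10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nm}{\operatorname N}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\Tr}{\operatorname{Tr}}
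\newcommand{\covol}{\operatorname{covol}}

\title[Simultaneous Bounds for Cyclotomic Eigenspaces]
{Simultaneous Bounds for Eigenspaces of Cyclotomic Class Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11R18, 11M06; Secondary 11N36, 11R27}
\keywords{Cyclotomic class groups, Vandiver's conjecture, Gauss sums,
random Euler products, cyclotomic units}

\begin{document}

\begin{abstract}
For a divisor $d$ of $p-1$, let $\cA_d$ be the sum of the eigenspaces of the
$p$-class group of $\Q(\zeta_p)$ whose characters have order $d$.
Guo and Tao showed that $|\cA_d|\le p^{\varphi(d)/2-1}$ for almost all primes
$p\equiv d+1\pmod{2d}$, when $d\ge4$ is even and fixed.
We prove that, apart from $O(X/(\log X)^3)$ primes $p\le X$, this bound holds
for all divisors $d\ge3$ of $p-1$ at once.
For a fixed $d$ there are $O_d(X/(\log X)^{\varphi(d)+1})$ exceptions.
For even characters there are none once $p$ is large, whatever the value of $d$.
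The first and last statements use the recent zero-free half-plane
$\Re s>7/8$ for Dedekind zeta functions.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $p$ is an odd prime and $A$ is the Sylow $p$-subgroup of the class
group of $\Q(\zeta_p)$. Let $\omega$ be the Teichm\"uller character, let $e_j$
be the idempotent of $\omega^j$, and write $A_j=e_jA$.
Vandiver's conjecture predicts that $A_j=0$ for even $j$, and Iwasawa's
conjecture that $A_j$ is cyclic for odd $j$. Writing $r_p$ for the $p$-rank,
the two parities are linked by the reflection inequality
\cite[Theorem~10.9]{Wa}
\begin{equation}\label{eq:reflection}
 r_p(A_{p-j})\le r_p(A_j)\qquad(j\text{ odd}).
\end{equation}

The theorems of Herbrand and Ribet \cite{Ribet} describe the vanishing of an odd
component by a Bernoulli number. Kurihara \cite{Kurihara} showed that $A_{p-3}$
is always trivial. Chen et al.\ \cite{Chen} showed that, for $\alpha>1/2$ and
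almost all $p$, both $A_{2k}$ and $A_{p-2k}$ vanish when
$2\le 2k\le\sqrt p/(\log p)^\alpha$.

Here the components are grouped by the order of their character.
For a divisor $d\ge3$ of $p-1$, put
\[
 N=\frac{p-1}d,\qquad n=\varphi(d),\qquad m=\frac n2,\qquad
 U_d=\{1\le a<d:(a,d)=1\},
\]
and define
\[
 \cA_d=\bigoplus_{a\in U_d}A_{aN},\qquad
 \cA_d^*=\bigoplus_{a\in U_d}A_{p-aN},\qquad
 W_{d,p}=\prod_{\chi}L(1,\chi)>0,
\]
where $\chi$ runs over the characters modulo $p$ of order $d$.
These characters have the parity of $N$.
We call the pair $(p,d)$ \emph{exceptional} if $|\cA_d|\ge p^m$.

The closest earlier result is due to Guo and Tao \cite[Theorem~1.1]{GT}.
For a fixed even $d\ge4$, they proved that only $o(X/\log X)$ primes $p\le X$
with $N$ odd give an exceptional pair. Their proof rests on an atomless
limiting law for $W_{d,p}$, and gives neither a rate nor uniformity in $d$.
For even characters, the cubic and quartic cases were treated by Moser and
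Payan \cite{MP} and Moser \cite{Moser}.
We remove the parity condition, allow every $d$ simultaneously, and bound the
exceptional set.

\begin{theorem}\label{thm:all}
All but $O(X/(\log X)^3)$ primes $p\le X$ satisfy
\[
 |\cA_d|\le p^{\varphi(d)/2-1}
 \qquad\text{for every divisor $d\ge3$ of $p-1$.}
\]
For these primes, $r_p(\cA_d^*)\le\varphi(d)/2-1$ for every such $d$ with
$(p-1)/d$ odd.
\end{theorem}

\begin{theorem}\label{thm:fixed}
For each $d\ge3$,
\[
 \#\{p\le X:\ p\equiv1\ (\mathrm{mod}\ d),\ |\cA_d|\ge p^{\varphi(d)/2}\}
 \ll_d\frac X{(\log X)^{\varphi(d)+1}}.
\]
\end{theorem}

\begin{theorem}\label{thm:even}
There are absolute constants $C$ and $p_0$ such that, if $p\ge p_0$ and
$d\ge3$ divides $(p-1)/2$, then
\begin{equation}\label{eq:even}
 |\cA_d|\le\left(\frac{C\sqrt{\log d}}{\log p}\right)^{\varphi(d)}
 p^{\varphi(d)/2}\,W_{d,p},
\end{equation}
and $(p,d)$ is not exceptional.
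\end{theorem}

\begin{corollary}\label{cor}
\leavevmode
\begin{enumerate}
\item If $d\in\{4,6\}$, then $\cA_d=\cA_d^*=0$ for all but $O(X/(\log X)^3)$
primes $p\le X$ with $p\equiv d+1\pmod{2d}$.
\item If $d\in\{5,8,10,12\}$, then $|\cA_d|\le p$ for all but
$O(X/(\log X)^5)$ primes $p\le X$ with $p\equiv1\pmod d$.
\item The sum of $1/p$ over all primes occurring in an exceptional pair is finite.
\end{enumerate}
\end{corollary}

One input is recent. For every number field $F$,
\begin{equation}\label{eq:Z}
 \zeta_F(s)\ne0\qquad(\Re s>7/8,\ s\ne1).
\end{equation}
This is contained in the main theorem of Liu's preprint \cite{Liu}, which
extends OpenAI's result for Dirichlet $L$-functions \cite{OAI} and improves the
constant $31/32$ of Cureton and Thorner. We use \eqref{eq:Z} for the last
assertion of Theorem~\ref{thm:even}, and in Theorem~\ref{thm:all} for the pairs
with $N$ odd and $(\log p)^{1/5}<d<p^{1/9}$.
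The remaining cases of Theorem~\ref{thm:all}, the whole of
Theorem~\ref{thm:fixed}, and \eqref{eq:even} are independent of it.

One expects that, for each fixed $d$, the group $\cA_d$ vanishes for almost all
$p$. We do not prove this when $\varphi(d)\ge4$, and we do not lower the exponent
$\varphi(d)/2-1$ for a fixed $d$. Our method resolves the values $L(1,\chi)$ at
the scale $1/\log p$. To exclude $|\cA_d|=p^{m-1}$ it would have to resolve them
at the scale $p^{-1/n}$.

The proof has three parts. Suppose first that $N$ is odd and $d$ is small.
We start from the idea of \cite{GT} that divisibility by $p^m$ confines an
$L$-value to a discrete set, but we apply it to $B_{1,\bar\chi}$ itself instead
of its norm. We group the primes of $\Q(\zeta_d)$ into cells on which the Gauss
sums are nearly constant up to roots of unity, following Weil's view of Jacobi
sums as Hecke characters \cite{Weil}. On a cell, exceptionality places the whole
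vector of $L$-values near one of finitely many lattices in $\R^n$. Each of the
$n$ coordinates then saves a factor $\log X$.

If $N$ is odd and $d$ is large, exceptionality forces
$W_{d,p}^{1/n}\ge2\pi-o(1)$. Since $\prod_{\ell\le23}(1-1/\ell)^{-1}<2\pi$,
there must be ten small primes that generate a subgroup of large index modulo
$p$. We show that this is rare by the methods of Hooley \cite{Hooley} and
Matthews \cite{Matthews}; compare \cite{Pappalardi}.

If $N$ is even, we bound the relevant regulator from below by $(c\log p)^n$.
For fixed degree such bounds go back to Remak and Silverman \cite{Silverman}.
We obtain an absolute constant $c$ from Vaaler's theorem on sections of the cube
\cite{Vaaler} and the trace form on $\Z[\zeta_p]$, used as in Cassels
\cite{Cassels}.

Section~\ref{sec:cell} proves the concentration estimate on a cell. It compares
characteristic functions with those of a random Euler product, in the manner of
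\cite{GS,LLR}. Section~\ref{sec:odd} treats odd characters.
Section~\ref{sec:even} treats even characters and completes the proofs.

The letter $\ell$ denotes a rational prime. The letters $C,c$ denote positive
absolute constants that may change from line to line. Implied constants are
absolute unless a subscript is shown, and $X$ is sufficiently large.
We use $\varphi(d)\ge\sqrt{d/2}$ without comment.

\section{The Euler product on a cell}\label{sec:cell}

In this section $d$ is even and $4\le d\le(\log X)^{2/9}$, so $n\le d/2$. Put
\[
 y=(\log X)^{64},\qquad \eps=(\log X)^{-3},\qquad
 T=\frac{\log X}{100n},\qquad w=e^T.
\]
Uniformly in $d$,
\begin{equation}\label{eq:sizes}
 2d<T<y<w,\qquad \log y\le100\log T,\qquad n\log\log X=o(T/\log y).
\end{equation}

Let $K=\Q(\zeta_d)$ have ring of integers $\cO$ and absolute discriminant
$\Delta\le d^n$, and let $\sigma_a(\zeta_d)=\zeta_d^a$.
With $U^+=\{a\in U_d:a<d/2\}$, embed $K$ in $\CC^m$ by $(\sigma_a)_{a\in U^+}$,
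and put $\|x\|=\max_a|x_a|$. A fractional ideal $\fa$ is a lattice of covolume
$2^{-m}\sqrt\Delta\,\Nm\fa$, and the ball $\|x\|\le r$ has volume $\pi^mr^n$.

\begin{lemma}\label{lem:lattice}
Let $\fa$ be a nonzero fractional ideal of $K$.
\begin{enumerate}
\item Each nonzero $\alpha\in\fa$ has $\|\alpha\|^n\ge\Nm\fa$. At most
$(1+2r(\Nm\fa)^{-1/n})^n$ elements of $\fa$ have $\|\alpha\|\le r$.
\item Some nonzero $\alpha\in\fa$ has $\|\alpha\|^n\le\sqrt\Delta\,\Nm\fa$.
\item For $Y\ge1$, at most $(15d^{5/8})^nY$ nonzero integral ideals have norm
at most $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\|\alpha\|^n\ge|\Nm\alpha|\ge\Nm\fa$. The open balls of radius
$\frac12(\Nm\fa)^{1/n}$ about the points of $\fa$ are therefore disjoint, and
comparing volumes proves (1). Part (2) is Minkowski's theorem.

For (3), choose $\alpha\in\fa$ by (2) and write $(\alpha)=\fa\fb$. Then $\fb$ is
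integral, $\Nm\fb\le\sqrt\Delta$, and the pair $(\fb,\alpha)$ determines $\fa$.
By (1), a given $\fb$ contains at most $3^n\sqrt\Delta\,Y/\Nm\fb$ elements with
$\|\alpha\|^n\le\sqrt\Delta\,Y$. Finally,
\[
 \sum_{\Nm\fb\le\sqrt\Delta}\frac1{\Nm\fb}
 \le\Delta^{1/8}\zeta(5/4)^n\le5^n\Delta^{1/8}.\qedhere
\]
\end{proof}

Fix a prime ideal $\fq$ whose norm is a rational prime $q\in(X/2,X]$. Define the
\emph{cells}
\[
 \cC(\fq,r)=\{\xi\in1+d^3\fq^{-1}:\|\xi-1\|\le r\},\qquad \cC=\cC(\fq,\eps).
\]
Write $\E_\cC$ for the average over $\cC$. For $\xi\in\cC$, the ideal $\xi\fq$ is
integral and prime to $d$. For $\ell\le w$ put
\[
 z_\ell(\xi)=\left(\frac\ell{\xi\fq}\right)_d\in\mu_d\cup\{0\},
\]
where the power residue symbol is $0$ if $\xi\fq$ is not prime to $\ell$.

We model the $z_\ell$ by independent random variables $Z_\ell$.
For $\ell\mid d$, let $Z_\ell$ be the constant $(\ell/\fq)_d$ and put $g(\ell)=0$.
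For $\ell\nmid d$, let $Z_\ell$ be $0$ with probability
\[
 g(\ell)=1-\prod_{\fl\mid\ell}(1-1/\Nm\fl),
\]
and uniform on $\mu_d$ otherwise. Note that $1-g(\ell)\ge(1-1/\ell)^n$.
For a function $f$ of the $z_\ell$, the symbol $\E f$ denotes the expectation of
the same function of the $Z_\ell$.

\begin{lemma}\label{lem:equi}
We have $|\cC|\le2\cdot3^n|\cC(\fq,\eps/3)|$. If $f$ depends only on the $z_\ell$
with $\ell$ in a set of primes whose product is at most $w^{10}$, then
\[
 \E_\cC f=\E f+O(w^{-50}\max|f|).
\]
\end{lemma}

\begin{proof}
Let $Q\le w^{10}$ be a positive integer and let $\eps/3\le r\le\eps$.
By Lemma~\ref{lem:lattice}(2), the lattice $Qd^3\fq^{-1}$ contains some
$\alpha\ne0$ with $\|\alpha\|\le Qd^{7/2}q^{-1/n}$. It also contains the
linearly independent vectors $\alpha\zeta_d^j$, $0\le j<n$. Hence it has a
fundamental domain inside the ball of radius $\rho=n\|\alpha\|$.
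The number of points of any translate of this lattice in a ball of radius $r$,
multiplied by the covolume, thus lies between $\pi^m(r-\rho)^n$ and
$\pi^m(r+\rho)^n$. Since $q^{-1/n}\le2w^{-100}$, we have $n\rho/r\le w^{-50}$.
So each coset of $Qd^3\fq^{-1}$ in $1+d^3\fq^{-1}$ contains
\begin{equation}\label{eq:coset}
 \bigl(1+O(w^{-50})\bigr)\frac{(2\pi)^mr^nq}{(Qd^3)^n\sqrt\Delta}
\end{equation}
points of $\cC(\fq,r)$. The case $Q=1$ gives the first assertion.

By Hensel's lemma, each $\xi\in\cC$ is a $d$th power in the completion of $K$ at
every prime above $d$. All infinite places of $K$ are complex. The product
formula for Hilbert symbols \cite[Chapter~VI, \S8]{Neukirch} therefore gives
\[
 z_\ell(\xi)=\left(\frac\ell\fq\right)_d\quad(\ell\mid d),\qquad
 z_\ell(\xi)=\left(\frac\ell\fq\right)_d\,
 \prod_{\fl\mid\ell}\left(\frac\xi\fl\right)_d\quad(\ell\nmid d).
\]
The last product is a surjective homomorphism $(\cO/\ell)^\times\to\mu_d$,
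extended by zero. Let $Q$ be the product of the primes $\ell\nmid d$ on which $f$
depends. As $Q$ is prime to $dq$, reduction modulo $Q$ identifies the cosets in
\eqref{eq:coset} with $\cO/Q$. By the Chinese remainder theorem, the average of
$f$ over $\cO/Q$ is $\E f$. The second assertion now follows from
\eqref{eq:coset}.
\end{proof}

Using principal logarithms, define vectors in $\CC^m$ by
\[
 s_\ell(z)=\bigl(-\log(1-z^a/\ell)\bigr)_{a\in U^+},\qquad
 S'=\sum_{\ell\le T}s_\ell(z_\ell),\qquad
 S''=\sum_{T<\ell\le y}s_\ell(z_\ell),
\]
and $S=S'+S''$. For $z\in\mu_d\cup\{0\}$,
\begin{equation}\label{eq:s}
 \|s_\ell(z)\|\le2/\ell,\qquad \|s_\ell(z)-(z^a/\ell)_a\|\le\ell^{-2}.
\end{equation}
By \eqref{eq:sizes}, $\sum_{T<\ell\le y}1/\ell\ll1$, so $\|S''\|\ll1$.
For $t,x\in\CC^m$ put $\langle t,x\rangle=\Re\sum_a\bar t_ax_a$ and
$|t|_1=\sum_a|t_a|$. We identify $\CC^m$ with $\R^n$ and $\Z[i]^m$ with $\Z^n$.

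For $b\in U^+$ we shall use the weight
\[
 h=\prod_{\ell\le T}h_\ell(z_\ell),\qquad
 h_\ell(z)=|1-z^b/\ell|^{-2n}\,\mathbf1_{z\ne0}.
\]
Mertens' theorem and \eqref{eq:sizes} give $0\le h\le(C\log T)^{2n}\le w$.

\begin{lemma}\label{lem:model}
For every $b\in U^+$,
\begin{gather}
 \E h\le(C\log d)^{2n}\prod_{\ell\le T}(1-g(\ell)),\label{eq:mass}\\
 \sum_{\substack{t\in\Z^n\\|t|_1\le T/4}}
 \bigl|\E\,he^{i\langle t,S'\rangle}\bigr|\le(Cd\log d)^n\,\E h.\label{eq:decay}
\end{gather}
\end{lemma}

\begin{proof}
For $\ell\le2d$ use $\E h_\ell\le(1-g(\ell))(1-1/\ell)^{-2n}$.
For $\ell>2d$, \eqref{eq:s} shows that $|\log h_\ell|\le4n/\ell\le1$ on $\mu_d$,
and that the mean of $\log h_\ell$ over $\mu_d$ is at most $2n/\ell^2$.
Since $e^u\le1+u+u^2$ for $|u|\le1$, we get
$\E h_\ell\le(1-g(\ell))\exp(18n^2/\ell^2)$. Multiplying these bounds gives
\eqref{eq:mass}.

Next put $\phi_\ell(t)=\E(h_\ell e^{i\langle t,s_\ell\rangle})/\E h_\ell$, so that
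$|\phi_\ell|\le1$ and
$\E\,he^{i\langle t,S'\rangle}=\E h\prod_{\ell\le T}\phi_\ell(t)$.
Suppose that $u=|t|_1$ lies in $[d,T/4]$, and let $2u<\ell\le4u$.
The function $\theta(z)=\langle t,s_\ell(z)\rangle$ satisfies $|\theta|\le1$.
The probability measure $P$ on $\mu_d$ proportional to $h_\ell$ gives each point
mass at least $e^{-2}/d$. Hence
\[
 1-|\phi_\ell(t)|^2
 =\sum_{z,z'}P(z)P(z')\bigl(1-\cos(\theta(z)-\theta(z'))\bigr)
 \gg\operatorname{Var}\theta,
\]
where the variance is taken for the uniform measure on $\mu_d$.

The residues $\pm a$, $a\in U^+$, are distinct and nonzero modulo $d$.
So $\ell^{-1}\Re\sum_a\bar t_az^a$ has variance
$\sum_a|t_a|^2/(2\ell^2)\ge u^2/(n\ell^2)$. It differs from $\theta$ by at most
$u/\ell^2\le u/(2\sqrt n\,\ell)$. Therefore
$\operatorname{Var}\theta\ge u^2/(4n\ell^2)\gg1/n$.
There are $\gg u/\log u$ primes in $(2u,4u]$, whence
\begin{equation}\label{eq:phi}
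 \prod_{\ell\le T}|\phi_\ell(t)|\le\exp\left(-\frac{cu}{n\log u}\right).
\end{equation}

For $u\ge n$, the number of $t\in\Z^n$ with $|t|_1\le u$ is at most
$2^n\binom{\lfloor2u\rfloor+n}n\le(Cu/n)^n$.
Let $u_0=C_0nd\log d$ with $C_0$ a large absolute constant.
If $j\ge0$ and $2^ju_0<u\le2^{j+1}u_0$, then $\log u\ll(j+1)(\log C_0)\log d$, so
the right side of \eqref{eq:phi} is at most $e^{-(j+1)n}$.
The sum in \eqref{eq:decay}, divided by $\E h$, is thus at most
\[
 \left(\frac{Cu_0}n\right)^n\Bigl(1+\sum_{j\ge0}(2/e)^{(j+1)n}\Bigr)
 \le(Cd\log d)^n.\qedhere
\]
\end{proof}

For $x\in(\CC^\times)^m$, let $\cB(x)$ be the set of $\xi\in\cC$ such that
\[
 z_\ell(\xi)\ne0\quad(\ell\le w),\qquad
 \bigl|e^{S_a(\xi)}/x_a-1\bigr|\le(\log X)^{-2}\quad(a\in U^+).
\]

\begin{proposition}\label{prop:ball}
There is a number $V=V(d,X)$, with $V\le1$ and $V\ll_d1/\log X$, such that for
every $x\in(\CC^\times)^m$,
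\[
 \frac{|\cB(x)|}{|\cC|}\le\frac V{\|x\|^{2n}}
 \left(\frac{C(d\log d)^3}{\log X}\right)^n.
\]
\end{proposition}

\begin{proof}
\emph{The sieve weight.}
Let $r$ run over the squarefree integers up to $w$ with no prime factor at most
$y$. Selberg's weights $\lambda_r$ \cite[Section~7.1]{FI} are real, satisfy
$\lambda_1=1$ and $|\lambda_r|\le1$, and give
\[
 \E\nu=\frac1J,\quad\text{where}\quad
 \nu=\Bigl(\sum_r\lambda_r\prod_{\ell\mid r}\mathbf1_{z_\ell=0}\Bigr)^2,\quad
 J=\sum_r\prod_{\ell\mid r}\frac{g(\ell)}{1-g(\ell)}.
\]
Put $V=J^{-1}\prod_{\ell\le T}(1-g(\ell))$. Then
$1\ge V\ge\prod_{\ell\le w}(1-1/\ell)^n\ge w^{-1}$, by \eqref{eq:sizes}.
For $\ell\nmid d$, the ratio $g(\ell)/(1-g(\ell))$ is the sum of $1/\Nm\fa$ over
the integral ideals $\fa\ne\cO$ of $\ell$-power norm. Hence
\[
 J\prod_{\ell\le y}(1-g(\ell))^{-1}
 \ge\sum_{\substack{\Nm\fa\le w\\(\fa,d)=1}}\frac1{\Nm\fa}\gg_d\log X.
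\]
Since $\prod_{T<\ell\le y}(1-g(\ell))^{-1}\le C^n$, it follows that
$V\ll_d1/\log X$.

\emph{A majorant.}
Let $\kappa>0$ be a small absolute constant and put $M=\lfloor\kappa T/n\rfloor$,
so that $M\asymp n^{-2}\log X$. For $u\in\R^n$ define
\[
 \Psi(u)=\prod_{j=1}^n\Bigl|\frac1M\sum_{0\le k<M}e^{iku_j}\Bigr|^2
 =\sum_{t\in\Z^n}c_te^{i\langle t,u\rangle}.
\]
Here $0\le c_t\le M^{-n}$ and $\sum_tc_t=1$, and $c_t=0$ unless
$|t|_1\le\kappa T$. Choose $b$ with $|x_b|=\|x\|$.
On $\cB(x)$ we have $\nu=1$ and $h=\exp(2n\Re S'_b)\ge(c\|x\|)^{2n}$.
Moreover each real coordinate of $S-\log x$ is within $1/M$ of $2\pi\Z$, so
$\Psi(S-\log x)\ge2^{-n}$. As $\nu$, $h$ and $\Psi$ are nonnegative,
\begin{equation}\label{eq:majorant}
 \frac{|\cB(x)|}{|\cC|}\le\frac{C^n}{\|x\|^{2n}}
 \sum_tc_t\bigl|\E_\cC\,\nu he^{i\langle t,S\rangle}\bigr|.
\end{equation}

\emph{Passage to the model.}
Fix $t$ with $|t|_1\le\kappa T$. Put $k=\lfloor T/\log y\rfloor$ and
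\[
 R=\langle t,S''\rangle=\sum_{T<\ell\le y}R_\ell,\qquad
 R_\ell=\langle t,s_\ell(z_\ell)\rangle.
\]
By \eqref{eq:s}, $|R_\ell|\le2\kappa T/\ell$ and $|\E R_\ell|\le\kappa T/\ell^2$.
If $\kappa$ is small, then $\sum_\ell\max|R_\ell|\le T$, and the inequality
$e^u\le1+u+u^2$ gives
\[
 \E\exp(\pm3R)\le\exp\Bigl(C\kappa T^2\sum_{\ell>T}\ell^{-2}\Bigr)
 \le\exp\Bigl(\frac{C\kappa T}{\log T}\Bigr)\le e^k.
\]
Consequently, by \eqref{eq:sizes},
\begin{equation}\label{eq:moment}
 \frac{\E R^{2k}}{(2k)!}\le9^{-k}\,\E\cosh(3R)\le e^{-k}\le M^{-n}.
\end{equation}

For $j\le2k$, expand $\nu$ and $R^j$ in the functions $\nu hR^j/j!$ and
$\nu he^{i\langle t,S'\rangle}R^j/j!$. Each resulting term depends on a set of
primes with product at most $w^2\cdot4^T\cdot y^{2k}\le w^6$.
The maximum moduli of all these terms have sum at most
$2w^2\cdot w\sum_jT^j/j!\le2w^4$. By Lemma~\ref{lem:equi}, replacing $\E_\cC$ by
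$\E$ in all of them costs $O(w^{-46})$.

Now apply the inequality
\[
 \Bigl|e^{iR}-\sum_{j<2k}\frac{(iR)^j}{j!}\Bigr|\le\frac{R^{2k}}{(2k)!}
\]
first on $\cC$ and then in the model. In the model, $\nu$, the pair $(h,S')$, and
$R$ are independent, because they involve disjoint sets of primes.
With \eqref{eq:moment} we obtain
\[
 \bigl|\E_\cC\,\nu he^{i\langle t,S\rangle}\bigr|
 \le\frac1J\Bigl(\bigl|\E\,he^{i\langle t,S'\rangle}\bigr|+2M^{-n}\E h\Bigr)
 +O(w^{-46}).
\]
Multiply by $c_t$, sum over $t$, and apply Lemma~\ref{lem:model}.
Since $w^{-46}\le VM^{-n}$, the sum in \eqref{eq:majorant} is at most
$V(Cd(\log d)^3/M)^n$. This proves the proposition.
\end{proof}

\section{Odd characters and class groups}\label{sec:odd}

We keep $y=(\log X)^{64}$. As in \cite{GT}, we apply
\cite[Proposition~2.2]{GS}, taking its parameter $A$ to be $4$. It provides a set
$\cE_X$ of at most $X^{1/2}$ primes such that, for $p\le X$ outside $\cE_X$, every
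nontrivial character $\chi$ modulo $p$ satisfies
\begin{equation}\label{eq:GS}
 L(1,\chi)=\bigl(1+O((\log X)^{-3})\bigr)\prod_{\ell\le y}(1-\chi(\ell)/\ell)^{-1}.
\end{equation}

Suppose that $N$ is odd. Then $d$ is even and $d\ge4$. Let $\chi$ have order $d$,
and let $\beta=B_{1,\bar\chi}=p^{-1}\sum_{b=1}^{p-1}b\bar\chi(b)\in K=\Q(\zeta_d)$.
Writing $\tau$ for the Gauss sum, \cite[Theorem~4.9]{Wa} gives
\begin{equation}\label{eq:LB}
 L(1,\chi^a)=-\pi i\,\frac{\sigma_a(\beta)}{\tau(\bar\chi^a)}\quad(a\in U_d),
 \qquad \Nm\beta=\frac{p^mW_{d,p}}{\pi^n}.
\end{equation}
The first assertion of the next lemma is also proved in \cite[Section~3]{GT}.

\begin{lemma}\label{lem:Bernoulli}
Let $(p,d)$ be exceptional, with $N$ odd. If $N>1$, then $\beta\in\cO$ and
$p^m\mid\Nm\beta$. In all cases, $W_{d,p}\ge(2\pi)^n/(2d+2)$.
\end{lemma}

\begin{proof}
The embeddings $K\to\Q_p$ send $\beta$ to the numbers $B_{1,\omega^{-aN}}$,
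$a\in U_d$. By Mazur and Wiles \cite{MW},
$v_p(|A_j|)=v_p(B_{1,\omega^{-j}})$ for odd $j$ with $3\le j\le p-2$.
Also $A_1=0$ and $v_p(B_{1,\omega^{-1}})=-1$; see \cite[Section~6.3]{Wa}.
Put $\delta=1$ if $N=1$ and $\delta=0$ otherwise. Then
$v_p(\Nm\beta)\ge m-\delta$. Since $p\beta\in\cO$, we have $\Nm\beta\in\Z[1/p]$,
and $\beta\in\cO$ if $N>1$.

The character $\bar\chi$ induces an $N$-to-one map from $\F_p^\times/\{\pm1\}$
onto $\mu_d/\{\pm1\}$. Thus, modulo $2\cO$,
\[
 p\beta=\sum_{1\le b<p/2}(2b-p)\bar\chi(b)
 \equiv N\sum_{0\le j<d/2}\zeta_d^j=\frac{2N}{1-\zeta_d}.
\]
As $d$ is even, $\Nm(1-\zeta_d)\in\{1,2\}$. So $v_2(\Nm\beta)\ge n-1$, and
$\Nm\beta\ge2^{n-1}p^{m-\delta}$. Now use \eqref{eq:LB} and $p^\delta\le d+1$.
\end{proof}

\begin{proposition}\label{prop:small}
Let $d$ be even with $4\le d\le(\log X)^{2/9}$, and let $V$ be as in
Proposition~\ref{prop:ball}. The number of primes $p\in(X/2,X]\setminus\cE_X$
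with $p\equiv d+1\pmod{2d}$ for which $(p,d)$ is exceptional is at most
\[
 VX\left(\frac{Cd^{9/2}}{\log X}\right)^n.
\]
\end{proposition}

\begin{proof}
Let $\mathcal P$ be the set of prime ideals of $K$ above the primes in question.
We bound $|\mathcal P|$.

\emph{Covering by cells.}
Choose $\fq_1,\fq_2,\ldots\in\mathcal P$ successively, for as long as possible,
so that $\fq_j$ is not of the form $\xi\fq_i$ with $i<j$ and
$\xi\in\cC(\fq_i,\eps)$. When the process stops, every member of $\mathcal P$ is
$\xi\fq_i$ for some $i$ and some $\xi\in\cC(\fq_i,\eps)$.

The integral ideals $\xi\fq_i$ with $\xi\in\cC(\fq_i,\eps/3)$ have norm at most
$2X$. We claim that they are distinct. Suppose that $\xi\fq_i=\xi'\fq_j$ with
$i\le j$. Then $\xi/\xi'$ lies in $\fq_i^{-1}$, is congruent to $1$ modulo $d^3$,
and satisfies $\|\xi/\xi'-1\|\le\eps$. So it lies in $\cC(\fq_i,\eps)$, which
forces $i=j$. But then $\xi/\xi'-1\in\cO$, and Lemma~\ref{lem:lattice}(1) gives
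$\xi=\xi'$. By Lemmas \ref{lem:lattice}(3) and \ref{lem:equi},
\begin{equation}\label{eq:cover}
 \sum_i|\cC(\fq_i,\eps)|\le(Cd^{5/8})^nX.
\end{equation}

\emph{Gauss sums on a cell.}
Fix $\fq=\fq_i$, of norm $q$, and let $\fp=\xi\fq\in\mathcal P$, where
$\xi\in\cC=\cC(\fq,\eps)$. Put $\chi_\fp=(\cdot/\fp)_d$ and
$\chi_\fq=(\cdot/\fq)_d$. These are characters of order $d$ modulo $p$ and $q$.
Stickelberger's relation \cite[Chapter~14, Theorem~2]{IR} says that
$\tau(\bar\chi_\fp)^d$ lies in $\cO$ and generates $\fp^\Theta$, where
$\Theta=\sum_{a\in U_d}a\sigma_a^{-1}$, and likewise for $\fq$. Hence
\[
 \tau(\bar\chi_\fp)^d=u\,\xi^\Theta\,\tau(\bar\chi_\fq)^d
\]
for a unit $u$. Since $(1+\sigma_{-1})\Theta=d\sum_a\sigma_a$ and $\Nm\xi=p/q$,
we have $u\bar u=1$. By Kronecker's theorem, $u\in\mu_d$.

Apply $\sigma_a$, which sends $\tau(\bar\chi_\fp)^d$ to $\tau(\bar\chi_\fp^a)^d$,
and take $d$th roots. Every conjugate of $\xi$ is $\exp(O(\eps))$, and the
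coefficients of $\Theta$ have sum $dm$. Therefore
\begin{equation}\label{eq:gauss}
 \tau(\bar\chi_\fp^a)=\rho_a\,\tau(\bar\chi_\fq^a)\bigl(1+O(n\eps)\bigr),
 \qquad\rho_a^d=u^a\qquad(a\in U^+).
\end{equation}
There are at most $d^{m+1}$ possibilities for the vector $\rho=(\rho_a)$.

\emph{The possible $L$-values.}
Let $\beta=B_{1,\bar\chi_\fp}$. The prime $p$ splits completely in $K$, and $N>1$.
By Lemma~\ref{lem:Bernoulli}, $\beta\in\fp^v$ for some
$v=\sum_{a\in U_d}v_a\sigma_a$ with integers $v_a\ge0$ of sum $m$.
There are $\binom{n+m-1}m\le3^n$ such $v$. Write $\beta=\xi^v\gamma$, so that
$0\ne\gamma\in\fq^v$. By \eqref{eq:LB} and \eqref{eq:gauss},
\[
 L(1,\chi_\fp^a)=x_a\bigl(1+O(n\eps)\bigr),\qquad
 x_a=\frac{-\pi i\,\sigma_a(\gamma)}{\rho_a\,\tau(\bar\chi_\fq^a)}
 \qquad(a\in U^+).
\]
For $\ell\le w$ we have $z_\ell(\xi)=\chi_\fp(\ell)\ne0$. Since
$n\eps=o((\log X)^{-2})$, it follows from \eqref{eq:GS} that $\xi\in\cB(x)$.

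The vector $x$ is determined by $\fq$, $\rho$ and $\gamma$.
We have $\|x\|=\pi\|\gamma\|/\sqrt q$ and $(\Nm\fq^v)^{1/n}=\sqrt q$.
For given $v$ and $\rho$, Lemma~\ref{lem:lattice}(1) shows that $\|x\|\ge\pi$, and
that for $r\ge1$ at most $(2r)^n$ choices of $\gamma$ give $\|x\|\le r$. Hence
\[
 \sum_{v,\rho,\gamma}\|x\|^{-2n}
 \le3^nd^{m+1}\sum_{j\ge0}2^{(j+2)n}2^{-2jn}\le(Cd^{1/2})^n.
\]
By Proposition~\ref{prop:ball}, this cell accounts for at most
\[
 |\cC|\,V\left(\frac{Cd^{7/2}(\log d)^3}{\log X}\right)^n
\]
members of $\mathcal P$. Sum over the cells using \eqref{eq:cover}, and note that
$d^{33/8}(\log d)^3\ll d^{9/2}$.
\end{proof}

We turn to large $d$.

\begin{lemma}\label{lem:index}
Let $\ell_1,\ldots,\ell_{10}\le y$ be distinct primes and let $Y\ge1$. The number
of primes $p\in(X/2,X]$ for which $\ell_1,\ldots,\ell_{10}$ generate a subgroup
of index greater than $Y$ in $\F_p^\times$ is
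\[
 \ll\frac X{Y^{10}\log X}+X^{99/100}.
\]
\end{lemma}

\begin{proof}
Let $k$ be the index. Suppose first that $k>X^{1/10}$, and put
$H=\lfloor X^{9/100}\rfloor$. The subgroup has fewer than $(H+1)^{10}$ elements.
So $p$ divides the numerator of $\prod_i\ell_i^{a_i}-1$ for some nonzero integer
vector $(a_i)$ with $|a_i|\le H$. There are $O(H^{10})$ such numerators. Each is
nonzero and at most $y^{10H}$ in absolute value, so it has $O(H)$ prime factors
exceeding $X/2$. This case contributes $O(H^{11})=O(X^{99/100})$.

Now let $Y<k\le X^{1/10}$. Then $p$ splits completely in the Galois extension
\[
 F=\Q(\zeta_k,\ell_1^{1/k},\ldots,\ell_{10}^{1/k}).
\]
If the positive $k$th root of a positive rational number lies in $\Q(\zeta_k)$,
then all its conjugates are real, so its square is rational. By Kummer theory,
the degree $n_F$ therefore satisfies
$2^{-10}\varphi(k)k^{10}\le n_F\le k^{11}$.
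By \cite[Proposition~6]{Serre}, the absolute discriminant $\Delta_F$ satisfies
\[
 n_F^{-1}\log\Delta_F\le\log n_F+\log(k\ell_1\cdots\ell_{10})\ll\log X.
\]

Fix a smooth $f\ge0$ supported in $[1/4,2]$ and equal to $1$ on $[1/2,1]$, with
Mellin transform $\tilde f$. The explicit formula \cite[Section~5.5]{IK} reads
\[
 \sum_\fa\Lambda_F(\fa)f(\Nm\fa/X)
 =\tilde f(1)X-\sum_\rho\tilde f(\rho)X^\rho+O(n_F),
\]
where $\rho$ runs over the nontrivial zeros of $\zeta_F$.
There are $O(\log\Delta_F+n_F\log(|t|+2))$ zeros with $|\Im\rho-t|\le1$
\cite[Lemma~5.4]{LO}, and $\tilde f(\rho)\ll(1+|\rho|)^{-2}$.
By \eqref{eq:Z}, the right side is $O(X+n_FX^{7/8}\log X)$.
Each completely split $p\in(X/2,X]$ contributes $n_F\log p$ to the left side.
The number of such $p$ is thus
\[
 \ll\frac X{\varphi(k)k^{10}\log X}+X^{7/8}.
\]
Summing over $Y<k\le X^{1/10}$ completes the proof.
\end{proof}

\begin{proposition}\label{prop:large}
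Let $D=(\log X)^{21/100}$. There are $O(X/(\log X)^3)$ primes
$p\in(X/2,X]\setminus\cE_X$ that occur in an exceptional pair $(p,d)$ with $N$ odd
and $d>D$.
\end{proposition}

\begin{proof}
Take such a pair and a character $\chi$ of order $d$. By
Lemma~\ref{lem:Bernoulli} and \eqref{eq:GS},
\[
 \sum_{\ell\le y}b_\ell\ge\log2\pi-o(1),\qquad
 b_\ell=-\frac1n\sum_{a\in U_d}\log|1-\chi(\ell)^a/\ell|,
\]
uniformly in $d>D$. Always $b_\ell\le c_\ell:=-\log(1-1/\ell)$.
If $\chi(\ell)$ has order $r$, then $\chi(\ell)^a$ runs equally often through the
primitive $r$th roots of unity, so
\[
 b_\ell=-\frac1{\varphi(r)}\sum_{j\mid r}\mu(r/j)\log(1-\ell^{-j})
 \le\frac4{\ell\varphi(r)}.
\]

Put $B=\log\log X$, and let $\mathcal S$ be the set of $\ell\le y$ for which
$\chi(\ell)$ has order at most $B$. The other primes contribute at most
$O(B^{-1/2}\log\log y)=o(1)$ to $\sum b_\ell$. Hence
$\sum_{\ell\in\mathcal S}c_\ell\ge\log6.2$.
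On the other hand, any nine of the $c_\ell$ have sum at most
\[
 \log\prod_{\ell\le23}\frac\ell{\ell-1}
 =\log\frac{223092870}{36495360}<\log6.12.
\]
Summing over one variable at a time gives
\begin{equation}\label{eq:ten}
 \sum_{\substack{\ell_1,\ldots,\ell_{10}\in\mathcal S\\\text{distinct}}}
 c_{\ell_1}\cdots c_{\ell_{10}}\ge\left(\log\frac{6.2}{6.12}\right)^{10}\gg1.
\end{equation}

For each tuple in \eqref{eq:ten}, the values $\chi(\ell_i)$ generate a group of
order at most $B^{10}$. So the $\ell_i$ generate a subgroup of $\F_p^\times$ of
index at least $d/B^{10}>D/B^{10}$. The condition that the index exceed
$D/B^{10}$ does not involve $d$. Sum \eqref{eq:ten} over $p$, interchange the
summations, and apply Lemma~\ref{lem:index}. The number of primes $p$ is
\[
 \ll\Bigl(\sum_{\ell\le y}c_\ell\Bigr)^{10}
 \left(\frac{XB^{100}}{D^{10}\log X}+X^{99/100}\right)
 \ll\frac{XB^{110}}{(\log X)^{31/10}}.\qedhere
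\]
\end{proof}

If $d\ge p^{1/9}$, the index in this proof exceeds $X^{1/10}$. Only the first
paragraph of the proof of Lemma~\ref{lem:index} is then needed, and it does not
use \eqref{eq:Z}.

\section{Even characters and the main theorems}\label{sec:even}

Suppose that $d\ge3$ and $N$ is even. Let $F$ be the subfield of $\Q(\zeta_p)$ of
degree $d$. It is totally real, and $\Gamma=\Gal(F/\Q)$ is cyclic, say with
generator $\sigma$. Give $\R[\Gamma]$ the inner product for which $\Gamma$ is an
orthonormal basis, and define the $\Gamma$-equivariant map
\[
 \Log:F^\times\to\R[\Gamma],\qquad
 \Log\alpha=\sum_{\gamma\in\Gamma}\log|\gamma\alpha|\,\gamma^{-1}.
\]
Let $\mathcal V$ be the kernel of $\Phi_d(\sigma)$ on $\R[\Gamma]$, where $\Phi_d$
is the cyclotomic polynomial. It has dimension $n$. By Dirichlet's unit theorem,
$\Lambda=\Log(\cO_F^\times)\cap\mathcal V$ is a lattice in $\mathcal V$.

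\begin{lemma}\label{lem:regulator}
If $p$ exceeds an absolute constant, then
$\covol\Lambda\ge(\frac1{16}\log p)^n$.
\end{lemma}

\begin{proof}
We first show that at most $2^n$ units $\alpha$ of $F$ have all their conjugates
bounded by $p^{1/8}$ in absolute value.
Write $\alpha=\sum_{j\bmod p}a_j\zeta_p^j$ with integers $a_j$, which are unique
up to adding a common constant. Then
\[
 \frac12\sum_{i,j}(a_i-a_j)^2=\Tr_{\Q(\zeta_p)/\Q}(\alpha\bar\alpha)\le p^{5/4}.
\]
After subtracting a suitable $a_i$ from all the coefficients, we may therefore
assume that $\sum_ja_j^2\le2p^{1/4}$. Since $\alpha\in F$, the function
$j\mapsto a_j$ is constant on each coset of the subgroup of order $N$ in
$\F_p^\times$.

If $N>2p^{1/4}$, it follows that $a_j=0$ for $j\ne0$, and $\alpha=\pm1$.
Otherwise $d\ge p^{3/4}/3$ and $n\ge p^{3/8}/3$. In this case $\alpha$ is a sum of
at most $2p^{1/4}$ terms $\pm\zeta_p^j$, which leaves at most
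$(2p+1)^{2p^{1/4}}\le2^n$ possibilities when $p$ is large.

Put $B=\frac18\log p$. By Vaaler's theorem \cite{Vaaler}, the section of the cube
$[-B/2,B/2]^d$ by the subspace $\mathcal V$ has volume at least $B^n$.
By averaging, some translate of this section in $\mathcal V$ contains at least
$B^n/\covol\Lambda$ points of $\Lambda$. Subtracting one of them gives as many
points of $\Lambda$ in $[-B,B]^d$. These come from distinct units of the kind
just counted. Thus $B^n/\covol\Lambda\le2^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
Put
\[
 I=\Z[\Gamma]\cap\mathcal V,\qquad
 \theta=\Nm_{\Q(\zeta_p)/F}(1-\zeta_p),\qquad \Lambda_0=I\Log\theta.
\]
Each $x\in I$ has augmentation zero, so $\theta^x$ is a cyclotomic unit. In
particular $\Lambda_0\subseteq\Lambda$.

Let $\mathcal U$ be the unit group of $\Q(\zeta_p)^+$ and $\mathcal U_0$ its
subgroup of cyclotomic units. For even $j\not\equiv0\pmod{p-1}$, Mazur and Wiles
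\cite{MW} proved that
\[
 |A_j|=\bigl|e_j\bigl((\mathcal U/\mathcal U_0)\otimes\Z_p\bigr)\bigr|;
\]
see also \cite[Section~15.3]{Wa}. Since $\Z_p$ is flat and $p$ is odd,
$\Lambda\otimes\Z_p$ is the part of $\mathcal U\otimes\Z_p$ fixed by
$\Gal(\Q(\zeta_p)/F)$ and killed by $\Phi_d(\sigma)$. This part is
$\bigoplus_{a\in U_d}e_{aN}(\mathcal U\otimes\Z_p)$. It maps onto
$\bigoplus_{a\in U_d}e_{aN}((\mathcal U/\mathcal U_0)\otimes\Z_p)$, with
$\Lambda_0$ in the kernel. Therefore
\begin{equation}\label{eq:unit-index}
 |\cA_d|\le[\Lambda:\Lambda_0].
\end{equation}

The dual of $I$ in $\mathcal V$ is the orthogonal projection of $\Z[\Gamma]$.
By Parseval's identity, this projection is isometric to $\Z[\zeta_d]$ with the
form $d^{-1}\Tr(\alpha\bar\alpha)$. The field $\Q(\zeta_d)$ has absolute
discriminant $d^n\prod_{\ell\mid d}\ell^{-n/(\ell-1)}$. Hence
\[
 \covol I=\prod_{\ell\mid d}\ell^{m/(\ell-1)}\le(C\log d)^m.
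\]
Here we used $\sum_{\ell\mid d}(\log\ell)/(\ell-1)\le\log\log d+O(1)$, which
follows on splitting the sum at $\ell=\log d$.

The eigenvalues of multiplication by $\Log\theta$ on $\mathcal V$ are the sums
$\sum_{b=1}^{p-1}\bar\chi(b)\log|1-\zeta_p^b|$, for $\chi$ of order $d$.
By \cite[Theorem~4.9]{Wa} they have absolute values $\sqrt p\,|L(1,\chi)|$. So
\[
 \covol\Lambda_0\le(C\log d)^mp^mW_{d,p}.
\]
With \eqref{eq:unit-index} and Lemma~\ref{lem:regulator}, this proves
\eqref{eq:even}.

Since $d<p$, \eqref{eq:even} shows that $(p,d)$ is not exceptional for large $p$,
provided that
\begin{equation}\label{eq:Littlewood}
 |L(1,\chi)|\ll\log\log p\qquad(\chi\bmod p,\ \chi\ne1).
\end{equation}
By \eqref{eq:Z} for $\Q(\zeta_p)$, these $L$-functions have no zeros in
$\Re s>7/8$. Then \cite[Lemma~2.1]{GS}, with $\sigma_0=7/8$, gives
\[
 \log L(1,\chi)=\sum_{\ell\le(\log p)^{64}}\frac{\chi(\ell)}\ell+O(1),
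\]
which implies \eqref{eq:Littlewood}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
By dyadic summation it suffices to count primes in $(X/2,X]$, and we may discard
$\cE_X$. For the remaining primes, \eqref{eq:Littlewood} follows directly from
\eqref{eq:GS}. So \eqref{eq:even} excludes exceptional pairs with $N$ even,
without any appeal to \eqref{eq:Z}. For $N$ odd, apply
Proposition~\ref{prop:small} with $V\ll_d1/\log X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Again consider $p\in(X/2,X]\setminus\cE_X$. The preceding argument excludes all
pairs with $N$ even, uniformly in $d$. Proposition~\ref{prop:large} handles the
pairs with $N$ odd and $d>D$. Theorem~\ref{thm:fixed} handles $d=4$ and $d=6$.

For even $d$ with $8\le d\le D$ we have $n\ge4$, and we use
Proposition~\ref{prop:small} with $V\le1$. The finitely many $d$ with $n<80$
contribute $O(X/(\log X)^4)$. For the others we use
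$Cd^{9/2}/\log X\le(\log X)^{-1/20}$. Together they contribute at most
$DX/(\log X)^4$. The total is $O(X/(\log X)^3)$.

If $(p,d)$ is not exceptional, then $|\cA_d|\le p^{m-1}$, because $m$ is an
integer. When $N$ is odd, \eqref{eq:reflection} then gives
$r_p(\cA_d^*)\le r_p(\cA_d)\le m-1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Parts (1) and (2) follow from Theorem~\ref{thm:fixed} with $n=2$ and $n=4$,
together with \eqref{eq:reflection}. Part (3) follows from Theorem~\ref{thm:all}
by partial summation.
\end{proof}

\end{document}
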